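\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Centrality Maximization and the Law of the Few\\ under Arbitrary Link Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents sponsor undirected links to raise their Katz--Bonacich centrality. Each agent may have any payoff that increases in her centrality and decreases in the number of links she pays for. Our main result is a law of the few. In any Nash equilibrium with finite centralities in which nobody sponsors more than $k$ links, the number of agents who receive a link is bounded by a function of $k$ alone, whatever the population size, the discount factor and the costs. In the usual range of the discount factor we also identify the architecture. Whoever sponsors a link to $j$ is linked to everyone at least as central as $j$, and the $(1+\sqrt2)k$ most central agents meet every link. Finally, we prove existence of pure equilibria for all walk-based centralities and arbitrary heterogeneous costs.
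\end{abstract}

\section{Introduction}

Which networks form when agents choose links in order to be central? \citet{ACHR} pose this question for centralities that are weighted sums of walk counts. Their answer is a core-periphery network, in which some agents are linked to everyone and there are no other links. It is obtained for identical agents who pay a constant price per link.

The cost assumption carries much of the weight. With a common price, an agent can always buy somebody else's links on top of her own, and the argument is built on such additions. An agent with rising marginal costs, or with a limit on the relationships she can maintain, may be unable to add anything. To acquire a link she must give up another, and she then loses all the walks that used it. One might expect this to sustain many separate communities, each held together by its members' reluctance to leave. Heterogeneous costs and a systematic treatment of convex costs are left open by \citet{ACHR}.

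We show that, for Katz--Bonacich centrality, concentration does not depend on the cost structure.

\medskip
\noindent\textbf{Main result.}
Let each agent have her own payoff function, increasing in her centrality and decreasing in the number of links she sponsors. Consider any equilibrium in which nobody sponsors more than $k$ links. Then all links point to a set of at most $f(k)$ agents (Theorem~\ref{thm:few}). The function $f$ does not depend on the number of agents, on their payoffs, or on the discount factor. The only condition is that centralities are finite, so the network may be arbitrarily close to the point where the walk series diverges.

The force behind the result is imitation. Moving a single link is not enough, since arbitrarily many disjoint cliques can be immune to all such moves. We show that if many agents receive links, then some agent gains by abandoning her whole strategy and copying that of another agent who sponsors equally many links. This leaves her costs unchanged.

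\medskip
\noindent\textbf{Hierarchies.}
For discount factors $\delta<1/(n-1)$, the range considered by \citet{ACHR}, we determine the architecture. Every agent directs her links to the most central agents who do not already link to her (Theorem~\ref{thm:hier}). The same structure arises for all walk-based centralities whose weights decay quickly enough. It follows that $(1+\sqrt2)k$ agents meet every link and $O(k^2)$ agents receive links. Both orders of magnitude are best possible. Conversely, every hierarchy of this kind occurs inside some equilibrium.

\medskip
\noindent\textbf{Existence and convex costs.}
For every walk-based centrality and arbitrary heterogeneous cost functions, a pure equilibrium exists when benefits are linear or convex in centrality (Theorem~\ref{thm:exist}). If agents share a convex cost function and the weights are as in Theorem~\ref{thm:hier}, every equilibrium is a core-periphery network up to links among $O(k^2)$ agents (Theorem~\ref{thm:convex}).

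\subsection{Related Literature}

We use the one-sided sponsorship model of \citet{BG}. \citet{HS} derive stars from decay and decreasing returns. \citet{GG} derive the law of the few, whose name we borrow, from information acquisition. Games in which heterogeneous link budgets replace prices have been studied for distance objectives by \citet{Eh}.

The closest paper is \citet{ACHR}. For convex costs, it gives conditions under which a specified core-periphery profile is an equilibrium. Our structural results apply to all equilibria. We do not rely on the results of that paper; see Remark~\ref{rem:inj}.

\citet{BWT} study Katz centrality with budgets in directed weighted networks and show that best responses go to the most central available agents. Like them, we decompose walks at their returns to the deviator. With undirected links a walk can both leave and return along links that the deviator chooses. Her problem is then quadratic, she favors targets that are close to her other neighbors, and agents need not agree on who is the best target. This is the main difficulty in our proofs.

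Nested split graphs arise in the dynamic model of \citet{KTZ} and in the planner's problem of \citet{BBD}. Our existence proof uses their ideas that linking to the most central agents preserves nestedness, and that shifting links toward a dominating agent creates walks. \citet{Hi} and \citet{SG} obtain nested split graphs when agents choose both links and efforts. In their models an agent who changes her links takes the efforts of others as given. Here she anticipates the response of the whole network, as we now explain.

\subsection{The two-stage game}

Suppose that agents first sponsor links and then play the game of \citet{BCZ}, with payoffs
\[
x_i-\tfrac12x_i^2+\delta x_i\sum_jA_{ij}x_j-Q_i(|s_i|).
\]
Here $x_i$ is effort, $A$ is the adjacency matrix and $s_i$ is the set of links that $i$ sponsors. If Katz--Bonacich centrality $b_i$ is finite on all feasible networks, second-stage effort is $1+b_i$ and the first-stage payoff is $\frac12(1+b_i)^2-Q_i(|s_i|)$. This payoff belongs to our class. Our results therefore describe the pure subgame perfect equilibria of the two-stage game itself.

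\section{Centrality Network Formation}

The set of agents is $N=\{1,\dots,n\}$. Agent $i$ has a capacity $\kappa_i\in\{0,\dots,n-1\}$ and chooses a set of targets $s_i\subseteq N\setminus\{i\}$ with $|s_i|\le\kappa_i$. The case $\kappa_i=n-1$ imposes no constraint. We write $i\to j$ if $j\in s_i$. The undirected network $G$ contains the link $\{i,j\}$ if $i\to j$ or $j\to i$. Its adjacency matrix is $A$, with largest eigenvalue $\lambda$.

We write $O_i=s_i$ for the targets of $i$, $I_i=\{v:v\to i\}$ for her in-neighbors, $S_i=O_i\cup I_i$ for her neighbors and $d_i=|S_i|$ for her degree. She is a \emph{sponsor} if $O_i\ne\varnothing$ and a \emph{receiver} if $I_i\neq\varnothing$. Sets are identified with their indicator vectors.

\subsection{Payoffs}

Given weights $a_1\ge a_2\ge\dots>0$, the centrality of $i$ is
\[
b_i(G)=\sum_{t\ge1}a_t(A^t\1)_i\in[0,\infty].
\]
Katz--Bonacich centrality is the case $a_t=\delta^t$. It is finite for all agents exactly when $\delta\lambda<1$.

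The payoff of $i$ is $U_i(b_i,|s_i|)$. We assume only that $U_i$ is strictly increasing in its first argument on $[0,\infty]$, and strictly decreasing in its second argument when the first is finite. An \emph{equilibrium} is a pure Nash equilibrium at which all centralities are finite. Finiteness is automatic under the usual assumption that the series converges on every feasible network.

\subsection{Stable profiles}

\begin{definition}
A profile is \emph{stable} if all centralities are finite, no link is sponsored twice, and no agent can raise her centrality by switching to another strategy of the same size.
\end{definition}

Every equilibrium is stable. Conversely, a stable profile is an equilibrium when $\kappa_i=|s_i|$ and $U_i=b_i-c|s_i|$ with $c>0$ small. Stability is therefore exactly what equilibrium implies when costs are unrestricted.

\section{Equilibrium Architecture}

Every link has a receiver as an endpoint. The receivers thus form a core, outside of which there are no links. Our main result bounds its size. Throughout, $k$ is a positive integer.

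\begin{theorem}\label{thm:few}
There is a function $f$ with the following property. For Katz--Bonacich centrality with any $\delta$, any $n$ and any payoffs, every equilibrium in which each agent sponsors at most $k$ links has at most $f(k)$ receivers.
\end{theorem}

An equilibrium with $m$ links therefore has a hub of degree at least $m/f(k)$. Since $\lambda\ge\sqrt{d_v}$ for every $v$, it also satisfies $m<f(k)/\delta^2$. For fixed $\delta$ and $k$, a network with many links cannot be both stable and subcritical.

The function $f$ given by the proof is very large. In the usual parameter range we obtain the right order of magnitude, together with the structure of the network.

\begin{definition}
A profile with no doubly sponsored link is a \emph{hierarchy} if the agents can be ordered so that whenever $i\to j$, agent $i$ is linked to every agent other than herself who precedes $j$.
\end{definition}

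Define the \emph{value} of agent $v$ by $r_v=\sum_{t\ge0}a_{t+1}(A^t\1)_v$. For Katz--Bonacich centrality $r_v=\delta(1+b_v)$, so value and centrality rank the agents in the same way.

\begin{theorem}\label{thm:hier}
Suppose that either (i) $a_t=\delta^t$ with $\delta<1/(n-1)$, or (ii) $a_{t+1}\le a_t/(3(n-1))$ for all $t\ge2$. In every equilibrium, for any payoffs,
\[
i\to j,\quad l\ne i,\quad r_l\ge r_j\qquad\Longrightarrow\qquad l\in S_i .
\]
In particular, every equilibrium is a hierarchy.
\end{theorem}

\begin{corollary}\label{cor:size}
Under the assumptions of Theorem~\ref{thm:hier}, suppose that each agent sponsors at most $k$ links. Then every link has an endpoint among the $\lfloor(1+\sqrt2)k\rfloor$ agents of highest value, and there are at most $(1+\sqrt2)k(k+1)$ receivers.
\end{corollary}

Section~\ref{sec:exist} gives equilibria in which $2k$ agents are needed to meet every link, and equilibria with at least $k\lfloor k/2\rfloor$ receivers. The next result shows that equilibrium excludes no pattern of links among a group of agents beyond those excluded by hierarchy.

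\begin{proposition}\label{prop:conv}
Every hierarchy is the restriction, to a subset of the agents, of an equilibrium of a Katz--Bonacich game with $\delta<1/(n-1)$.
\end{proposition}

\section{Proof of Theorem \ref{thm:few}}

We compare pairs of agents who can copy each other. The obstacle is that an agent keeps her incoming links when she moves. When $\delta$ is small, we find pairs whose incoming links are almost interchangeable. When $\delta$ is bounded away from zero, we average over many pairs and use a trace identity. Fix a stable profile and put $y=\1+b$, so that $y_v=1+\delta\,S_v\cdot y$.

\subsection{Redirecting links}

For $X\subseteq N$, let $P^X=(\mathrm{Id}-\delta A_{G-X})^{-1}$, extended by zeros to the rows and columns in $X$. Write $\ip uv_X=u^\top P^Xv$ and $\|u\|_X^2=\ip uu_X$, omitting braces from $X$. The matrix $P^X$ is positive semidefinite and has nonnegative entries. The eigenvalues of $\delta A_{G-X}$ lie in $(-1,1)$, so $\|u\|_X^2\ge\frac12\,u\cdot u$ whenever $u$ vanishes on $X$.

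Let $v\notin X$ and $p=\delta^2\|S_v\|^2_{X\cup v}$. Block inversion gives $p<1$ and
\begin{equation}\label{eq:block}
P^X=P^{X\cup v}+\frac{gg^\top}{1-p},\qquad g=e_v+\delta P^{X\cup v}S_v,\qquad P^X_{vv}=\frac1{1-p}.
\end{equation}
With the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:norms}
\|u\|_{X\cup v}\le\|u\|_X\ \text{ for all }u,\qquad
\|u\|_X^2\le P^X_{vv}\,\|u\|^2_{X\cup v}\ \text{ if }u_v=0.
\end{equation}
The definition of $P^X$ also gives
\begin{equation}\label{eq:step}
P^Xe_v=e_v+\delta P^XS_v,\qquad P^X_{vv}=1+\delta^2\|S_v\|_X^2 .
\end{equation}

Call $S'\subseteq N\setminus\{i\}$ \emph{admissible} for $i$ if $I_i\subseteq S'$ and $|S'|=d_i$. Agent $i$ can obtain such a neighborhood without changing the number of links she sponsors.

\begin{lemma}\label{lem:dev}
Let $S'=S_i+z$ be admissible for $i$. Moving to $S'$ does not raise her centrality if and only if
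\begin{equation}\label{eq:dev}
z\cdot y+\delta y_i\ip z{S'}_i\le0 .
\end{equation}
In that case $\delta\|S'\|_i<1$ and $\delta\ip{S'}\1_i\le y_i$.
\end{lemma}

\begin{proof}
Cut each walk at its returns to $i$. The new value of $y_i$ is
\begin{equation}\label{eq:return}
y_i'=\frac{1+\delta\ip{S'}\1_i}{1-\delta^2\|S'\|_i^2}
\end{equation}
if the denominator is positive, and is infinite otherwise. Hence $y_i'\le y_i$ if and only if
\[
1+\delta\ip{S'}\1_i+\delta^2y_i\|S'\|_i^2\le y_i .
\]
This implies the last two claims. For $S'=S_i$ it holds with equality, so it is equivalent to $\ip z\1_i+\delta y_i\ip z{S_i+S'}_i\le0$. Cutting walks at their first visit to $i$ gives
\begin{equation}\label{eq:first}
u\cdot y=\ip u\1_i+\delta y_i\ip u{S_i}_i\qquad\text{whenever }u_i=0 .
\end{equation}
Taking $u=z$ turns the condition into \eqref{eq:dev}.
\end{proof}

\begin{example}\label{ex:cliques}
Let $G$ consist of two or more disjoint cliques of size $h$, with $\delta=\beta/h$ and $\frac12<\beta<1$. Suppose that $i$ moves one link to another clique. Then $z\cdot y=0$, and $\ip z{S'}_i\to1-\beta/(1-\beta)<0$ as $h\to\infty$. So for large $h$ nobody gains by moving a single link, however many cliques there are. Theorem~\ref{thm:few} thus needs deviations that move several links at once.
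\end{example}

\begin{lemma}\label{lem:apriori}
Let $i$ be a sponsor and let $i\in X$. For every agent $v$,
\[
P^X_{vv}\le\min\{\delta^{-2},\,1+d_v^2\}\qquad\text{and}\qquad y_v\le(1+2d_v)\,y_i .
\]
\end{lemma}

\begin{proof}
Every $v\ne i$ lies in some admissible neighborhood of $i$. Lemma~\ref{lem:dev} therefore gives $\|e_v\|_i\le1/\delta$ and $\ip{e_v}\1_i\le y_i/\delta$. Hence $\|S_v\|_i\le d_v/\delta$, and the first claim follows from \eqref{eq:step} and \eqref{eq:norms}. By \eqref{eq:first} and $\delta\|S_i\|_i<1$, we have $\delta y_v\le2y_i$ for all $v\neq i$. This also holds for $v=i$. Now use $y_v=1+\delta\,S_v\cdot y$.
\end{proof}

Call two distinct sponsors $i,j$ \emph{matched} if $|O_i|=|O_j|$, they are not linked, and $O_i\cap I_j=O_j\cap I_i=\varnothing$. Each can then adopt the other's strategy and obtain an admissible neighborhood. For such a pair we write
\[
z=O_j-O_i,\qquad w=I_j-I_i .
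\]
Both vectors vanish at $i$ and $j$. Moreover $z\cdot w=0$ and $S_j-S_i=z+w$.

For the rest of this section, each agent sponsors at most $k$ links, and the constants in $O(\cdot)$ depend only on $k$.

\subsection{Small discount factors}

Let $D=6k^4+k$. Call an agent \emph{light} if her degree is at most $D$, and \emph{heavy} otherwise. The next lemma says that matched agents with similar incoming links must use similar strategies.

\begin{lemma}\label{lem:compare}
Let $i,j$ be light and matched, and use the inner product of $P^{ij}$. Suppose that $0<\varepsilon\le1/(2\delta)$ and
\[
|\ip zw|\le\varepsilon\|z\|,\quad \delta|\ip{S_i}w|\le\varepsilon,\quad \delta|\ip{S_j}w|\le\varepsilon,\quad |w\cdot y|\le\varepsilon\min\{y_i,y_j\}.
\]
Then $\|z\|=O(\varepsilon)$ and $|y_i-y_j|=O(\delta\varepsilon)\min\{y_i,y_j\}$.
\end{lemma}

\begin{proof}
By symmetry we may assume $z\cdot y\ge0$. Put $p_i=\delta^2\|S_i\|^2$, $p_j=\delta^2\|S_j\|^2$ and
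\[
\gamma_i=\frac{1+\delta^2\ip{S_i}w}{1-p_i},\qquad
\gamma_j=\frac{1-\delta^2\ip{S_j}w}{1-p_j},\qquad
x=-\ip z{S_j},\qquad c=\ip zw .
\]
By \eqref{eq:block} and Lemma~\ref{lem:apriori}, $(1-p_j)^{-1}=P^i_{jj}\le1+D^2$, and likewise for $p_i$. So $\gamma_i$ and $\gamma_j$ lie between $\frac12$ and $O(1)$. Since $\|O_i\|\le\|S_i\|<1/\delta$, and likewise for $j$, we have $\|z\|\le2/\delta$ and $|x|\le\|z\|/\delta$.

If $i$ copies $j$, her neighborhood becomes $S_j-w$. If $j$ copies $i$, hers becomes $S_i+w$. By \eqref{eq:block},
\[
\ip z{S_j-w}_i=\gamma_j\ip z{S_j}-c,\qquad \ip z{S_i+w}_j=\gamma_i\ip z{S_i}+c .
\]
As $-\ip z{S_i}=x+\|z\|^2+c$, the two instances of \eqref{eq:dev} read
\begin{equation}\label{eq:sandwich}
y_j\bigl(\gamma_i(x+\|z\|^2+c)-c\bigr)\ \le\ \frac{z\cdot y}\delta\ \le\ y_i(\gamma_jx+c).
\end{equation}
The right inequality and $z\cdot y\ge0$ give $x\ge-2\varepsilon\|z\|$. Hence
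\[
p_j-p_i\le2\delta^2\ip{S_j}{z+w}\le4\delta^2\varepsilon\|z\|+2\delta\varepsilon\le10\,\delta\varepsilon,
\]
so $\gamma_j/\gamma_i\le1+O(\delta\varepsilon)$. Also $y_i=y_j-\delta(z+w)\cdot y\le(1+\delta\varepsilon)y_j$. The positive number $\theta=y_i\gamma_j/(y_j\gamma_i)$ is therefore at most $1+O(\delta\varepsilon)$. Dividing \eqref{eq:sandwich} by $y_j\gamma_i$ gives
\[
\|z\|^2\le(\theta-1)x+O(\varepsilon\|z\|).
\]
If $x\ge0$, then $(\theta-1)x\le O(\delta\varepsilon)\|z\|/\delta$. If $x<0$, then $(\theta-1)x\le|x|\le2\varepsilon\|z\|$. In both cases $\|z\|=O(\varepsilon)$.

The right inequality in \eqref{eq:sandwich} now gives $0\le z\cdot y\le O(\varepsilon)y_i$. The second claim follows from $y_j-y_i=\delta(z+w)\cdot y$ and $y_i\le\frac32y_j$.
\end{proof}

\begin{proposition}\label{prop:small}
There is $\delta_0=\delta_0(k)>0$ such that, if $\delta\le\delta_0$, the number of receivers is $O(1)$.
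\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:compare} twice. A rough comparison of the in-neighbors of two agents leads to an exact comparison of the agents themselves.

\smallskip\noindent\emph{Step A: A rough comparison.}
Let $v,v'$ be matched, and suppose that they and all their in-neighbors are light. By Lemma~\ref{lem:apriori}, the vector $w$ of this pair satisfies $\|w\|_{vv'}=O(1)$ and $|w\cdot y|=O(1)\min\{y_v,y_{v'}\}$. For small $\delta$, Lemma~\ref{lem:compare} applies with $\varepsilon=O(1)$, by Cauchy--Schwarz. It gives
\begin{equation}\label{eq:rough}
\|S_{v'}-S_v\|_{vv'}=O(1),\qquad|y_{v'}-y_v|=O(\delta)\,y_v .
\end{equation}

\smallskip\noindent\emph{Step B: An exact comparison.}
Call a sponsor \emph{good} if she, her in-neighbors and their in-neighbors are all light. The \emph{type} of a good agent $i$ consists of $|O_i|$ and the multiset $\{|O_v|:v\in I_i\}$. There are $O(1)$ types. Call two good agents \emph{close} if they are joined by a path of length at most four whose vertices are all light.

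Let $i\ne j$ be good, of the same type and not close. We claim that $O_i=O_j$. The agents $i,j$ are matched, and $I_i\cap I_j=\varnothing$. Choose a bijection $v\mapsto v'$ from $I_i$ to $I_j$ with $|O_v|=|O_{v'}|$. Each pair $v,v'$ is matched, since a link or a directed path of length two between them would make $i$ and $j$ close. So \eqref{eq:rough} holds. The vector $S_{v'}-S_v$ vanishes at $v$ and $v'$, so \eqref{eq:norms} and Lemma~\ref{lem:apriori} give
\[
\|S_{v'}-S_v\|_{ij}\le(1+D^2)\|S_{v'}-S_v\|_{ijvv'}\le(1+D^2)\|S_{v'}-S_v\|_{vv'}=O(1).
\]
Thus $u=\sum_{v\in I_i}(S_{v'}-S_v)$ has $\|u\|_{ij}=O(1)$.

Now let $z,w$ be the vectors of the pair $i,j$. By \eqref{eq:step}, $P^{ij}w=w+\delta P^{ij}u$. In the inner product of $P^{ij}$ we obtain
\[
\ip zw=\delta\ip zu=O(\delta)\|z\|,\qquad
\delta\ip{S_i}w=\delta\,S_i\cdot w+\delta^2\ip{S_i}u=O(\delta),
\]
and similarly $\delta\ip{S_j}w=O(\delta)$. By \eqref{eq:rough} and Lemma~\ref{lem:apriori}, $|w\cdot y|=O(\delta)\min\{y_i,y_j\}$. Lemma~\ref{lem:compare} now applies with $\varepsilon=O(\delta)$, so $z\cdot z\le2\|z\|^2=O(\delta^2)$. Since $z$ has integer entries, $z=0$ for small $\delta$. This proves the claim.

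Each good agent is close to $O(1)$ others. We can therefore color the good agents with $O(1)$ colors so that close agents have different colors. Color and type determine the strategy. Hence the good agents have $O(1)$ targets in total.

\smallskip\noindent\emph{Step C: Counting receivers.}
Two sponsors who are not receivers and who sponsor equally many links are matched, with $w=0$. Letting $\varepsilon\to0$ in Lemma~\ref{lem:compare} shows that they use the same strategy. So non-receivers have at most $k^2$ targets in total.

Let $M$ be the number of receivers. A heavy agent who is not among these targets receives more than $6k^4$ links, all from receivers. There are thus at most $k^2+M/(6k^3)$ heavy agents. A sponsor who is not good is reached from a heavy agent by a directed path of length at most two, and each heavy agent reaches at most $1+k+k^2\le3k^2$ agents in this way. Such sponsors therefore have at most
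\[
3k^3\Bigl(k^2+\frac M{6k^3}\Bigr)=3k^5+\frac M2
\]
targets. With Step B this gives $M\le O(1)+M/2$.
\end{proof}

\subsection{Large discount factors}

\begin{proposition}\label{prop:large}
If $\delta>\delta_0(k)$, the number $m$ of links is $O(1)$.
\end{proposition}

\begin{proof}
Discard the agents of degree zero, so that $n\le2m$. Since $\sqrt{d_v}\le\lambda<1/\delta$, all degrees are $O(1)$. We may assume that $m>k(1+\max_vd_v)$. Write $R=P^\varnothing$. In this proof, inner products without a subscript are those of $R$.

\smallskip\noindent\emph{Step A: The entries of $R$ are $O(1)$.}
Fix a sponsor $o$. By \eqref{eq:block}, $R=P^o+xx^\top$ for a vector $x\ge0$. The entries of $P^o$ lie in $[0,\delta^{-2}]$ by Lemma~\ref{lem:apriori}. Let $l$ maximize $x_l$. By our assumption on $m$, there is a link $i\to j$ with $i\notin S_l\cup\{l\}$. Then $R_{il}-R_{ij}\ge-\delta^{-2}$. Let $i$ replace $j$ by $l$. Lemma~\ref{lem:dev} and \eqref{eq:block} give
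\[
1>\delta^2\|S_i+e_l-e_j\|_i^2\ge1-\frac1{R_{ii}}+\frac{2\delta(R_{il}-R_{ij})}{R_{ii}}+\delta^2 .
\]
Hence $\delta^2R_{ii}<1+2/\delta$. For $v\neq i$, \eqref{eq:norms} gives $R_{vv}\le R_{ii}P^i_{vv}=O(1)$. As $R$ is positive semidefinite, all its entries are $O(1)$.

\smallskip\noindent\emph{Step B: An inequality for matched pairs.}
For each sponsor put $\omega_i=R_{ii}/(\delta y_i)$. By Step A and Lemma~\ref{lem:apriori}, the ratio of any two of these numbers is $O(1)$. If $S_i+z$ is admissible, then \eqref{eq:block} gives $\ip z{S_i}=R_{ii}\ip z{S_i}_i$, and \eqref{eq:norms} gives $\|z\|^2\le R_{ii}\|z\|_i^2$. So \eqref{eq:dev} implies $\omega_i\,z\cdot y+\ip z{S_i+z}\le0$. For matched $i,j$ we obtain
\[
\omega_i\,z\cdot y+\ip z{O_j+I_i}\le0,\qquad-\omega_j\,z\cdot y-\ip z{O_i+I_j}\le0 .
\]
Both inner products are $O(1)$, so $\min\{\omega_i,\omega_j\}\,|z\cdot y|=O(1)$.

Put $K_i=O_i-I_i$, and let $\eta\in(0,1)$ be chosen later. Adding the two inequalities shows that, if $\omega_i$ and $\omega_j$ are within a factor $1+\eta$ of each other, then
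\begin{equation}\label{eq:pair}
\ip{O_j-O_i}{K_j-K_i}\le(\omega_j-\omega_i)\,z\cdot y\le O(\eta).
\end{equation}

\smallskip\noindent\emph{Step C: A trace identity.}
Let $B$ be the matrix with rows $O_i$. Then $A=B+B^\top$, and the antisymmetric matrix $K=B-B^\top$ has rows $K_i$. Both $B$ and $K$ have operator norm $O(1)$.

Let $\phi_1,\dots,\phi_n$ be orthonormal eigenvectors of $A$, ordered so that the corresponding eigenvalues of $R$ are $\mu_1\ge\dots\ge\mu_n\ge\frac12$. Put $\mu_t=0$ and $\phi_t=0$ for $t>n$. For an integer $q\ge0$, let $F=\sum_{t>q}\mu_t\phi_t\phi_t^\top$. The matrix $AF$ is symmetric, so $\tr(AFK^\top)=0$. Since $B=(A+K)/2$ and $\tr(KK^\top)=2m$,
\begin{equation}\label{eq:trace}
\sum_iO_i^\top FK_i=\tr(BFK^\top)=\tfrac12\tr(KFK^\top)\ge\tfrac14\sum_{t>q}(K\phi_t)\cdot(K\phi_t)\ge\frac m2-O(q).
\end{equation}
Only sponsors contribute to the sum on the left.

\smallskip\noindent\emph{Step D: Averaging.}
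The vector $(\sqrt{\mu_t}\,\phi_t\cdot O_i)_{t\le q}$ has length at most $\|O_i\|=O(1)$. We can therefore partition the sponsors into at most $L(q)$ classes, where $L(q)$ depends only on $k,\eta,q$, so that within each class:
\begin{itemize}
\item the numbers $|O_i|$ are equal;
\item the numbers $\omega_i$ are within a factor $1+\eta$ of each other;
\item the vectors just defined are within distance $\eta$ of each other.
\end{itemize}
Let $E_{ij}=(O_j-O_i)^\top F(K_j-K_i)$. For matched $i,j$ in one class, $E_{ij}$ differs from the left side of \eqref{eq:pair} by at most $\eta\|K_j-K_i\|$, so $E_{ij}\le O(\eta)$. For all pairs $E_{ij}=O(1)$, because $F$ and $R-F$ are positive semidefinite. Each agent is matched with all but $O(1)$ members of her class, since the exceptions are within distance two of her.

For a class $V$, let $\chi_V$ be its indicator vector divided by $\sqrt{|V|}$. Then
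\[
\sum_{i\in V}O_i^\top FK_i=\frac1{2|V|}\sum_{i,j\in V}E_{ij}+\chi_V^\top BFK^\top\chi_V .
\]
The first term is at most $O(\eta|V|)+O(1)$. The second terms sum to $\tr(FK^\top\Pi B)$, where $\Pi=\sum_V\chi_V\chi_V^\top$ is an orthogonal projection. The matrix $K^\top\Pi B$ has rank at most $L(q)$ and norm $O(1)$. By von Neumann's trace inequality, this trace is at most $O(1)$ times the sum of the $L(q)$ largest eigenvalues of $F$. With \eqref{eq:trace}, we get
\begin{equation}\label{eq:final}
\frac m2\le O(\eta m)+O\bigl(q+L(q)\bigr)+O\Bigl(\sum_{t=q+1}^{q+L(q)}\mu_t\Bigr).
\end{equation}

We choose $q$ by the pigeonhole argument used in the spectral proof of the regularity lemma \citep{Tao}. Let $q_0=0$ and $q_{h+1}=q_h+L(q_h)$. The intervals $(q_h,q_{h+1}]$ are disjoint, and $\sum_t\mu_t=\tr R=O(m)$. So for some $h<\lceil1/\eta\rceil$, the choice $q=q_h$ makes the last term of \eqref{eq:final} $O(\eta m)$. The implied constants do not depend on $\eta$ or $q$. Fix $\eta=\eta(k)$ so that the terms $O(\eta m)$ total at most $m/4$. Then $m=O(q_{\lceil1/\eta\rceil})$, which is bounded in terms of $k$.
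\end{proof}

There are at most $m$ receivers, so Propositions~\ref{prop:small} and~\ref{prop:large} prove Theorem~\ref{thm:few}.\qed

\section{Proof of Theorem \ref{thm:hier}}

In this range it suffices to move one link. Example~\ref{ex:cliques} with two cliques shows that this is no longer so for $\delta=(1+\epsilon)/n$, with $0<\epsilon<1$ and $n$ large.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:hier}}]
Suppose that $i\to j$, $l\notin S_i\cup\{i\}$ and $r_l\ge r_j$. Let $z=e_l-e_j$ and $S'=S_i+z$.

\medskip\noindent\textbf{Case (i).}
Here $z\cdot y\ge0$. Put $u=P^iz$, so that $u_i=0$ and $u_l-u_j=\|z\|_i^2>0$. Lemma~\ref{lem:dev} gives $u\cdot S'\le0$. Hence $u\cdot S_i<0$, and \eqref{eq:first} gives $u\cdot\1>0$.

For $v\notin\{i,j,l\}$ we have $u_v=\delta\,S_v\cdot u$. Among these $n-3$ agents, let $n_+$ and $n_-$ be the numbers with $u_v>0$ and with $u_v<0$. Let $M_+$ and $M_-$ be the corresponding sums of $|u_v|$.

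If $u_j\ge0$, then $u_l>0$ and $M_-\le\delta n_-M_-$. So $M_-=0$ and $u\cdot S'\ge u_l>0$, a contradiction. If $u_l\le0$, then in the same way $M_+=0$ and $u\cdot\1<0$, again a contradiction. Thus $u_j<0<u_l$, and
\[
M_-\le\delta n_-(|u_j|+M_-),\qquad M_+\le\delta n_+(u_l+M_+).
\]
The set $S'$ contains $l$ and not $j$, so $u\cdot S'\le0$ implies $u_l\le M_-$. Then $u\cdot\1>0$ implies $|u_j|<M_+$. Substituting and adding,
\[
0<M_++M_-\le\delta(n_++n_-)(M_++M_-).
\]
This is impossible, because $\delta(n_++n_-)\le\delta(n-3)<1$.

\medskip\noindent\textbf{Case (ii).}
The new adjacency matrix is $\tilde A=A+e_iz^\top+ze_i^\top$. Define the vectors $\alpha_q=\sum_{t\ge0}a_{q+t}A^t\1$, so that $\alpha_1=r$. From $\tilde A^t-A^t=\sum_{q<t}\tilde A^q(\tilde A-A)A^{t-1-q}$, the change in the centrality of $i$ is
\[
\sum_{q\ge0}\Bigl[(\tilde A^q)_{ii}\;z\cdot\alpha_{q+1}+(\tilde A^qz)_i\;\alpha_{q+1}(i)\Bigr].
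\]
The term $q=0$ is $r_l-r_j\ge0$, and the term $q=1$ is $\alpha_2(i)$.

Let $q\ge2$ and $\rho=1/(3(n-1))$. The entries of $\tilde A^q$ lie in $[0,(n-1)^{q-1}]$, and those of $\alpha_{q+1}$ lie in $[a_{q+1},\frac32a_{q+1}]$. Moreover $a_{q+1}\le\alpha_{q+1}(i)\le\rho^{q-1}\alpha_2(i)$. So the term $q$ is at least $-\frac32\cdot3^{1-q}\alpha_2(i)$. The total is at least $\alpha_2(i)/4>0$, which contradicts stability.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:size}}]
Let $d=\lfloor\sqrt2\,k\rfloor$ and $h=k+d$. We may assume $n>h$. Let $T$ consist of the $h$ agents of highest value, with ties broken arbitrarily. Suppose that $i\to j$ with $i,j\notin T$. Then $i$ is linked to all of $T$, and she sponsors at most $k-1$ of these links. Every other member of $T$ sponsors a link to $i$ and is therefore linked to the rest of $T$. Counting the links inside $T\cup\{i\}$ gives
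\[
\binom{h+1}2-\binom{k-1}2\le k(h+1)-1,
\]
that is, $d(d+1)\le2k^2-2k$. But $d>\sqrt2\,k-1$ gives $d(d+1)>2k^2-\sqrt2\,k$. So $T$ meets every link. Each receiver is then a member of $T$ or a target of one, and there are at most $h(k+1)$ receivers.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:conv}}]
Let the hierarchy have agents $1,\dots,q$, in this order. For each $t\le q$, add $3q$ agents with strategy $\{1,\dots,t\}$. After any one agent $i$ is removed, the degrees of the original agents strictly decrease along the order and exceed those of the new agents. So each target of $i$ has a higher degree in $G-i$ than each non-neighbor of $i$. With neighborhood $S$, her centrality is
\[
\delta|S|+\delta^2\sum_{v\in S}\bigl(1+d_v(G-i)\bigr)+o(\delta^2).
\]
The profile is therefore stable for small $\delta$, and hence is an equilibrium for suitable payoffs.
\end{proof}

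\section{Existence}\label{sec:exist}

We now allow any weakly decreasing positive weights. Say that $l$ \emph{dominates} $j$ if every neighbor of $j$ other than $l$ is a neighbor of $l$. A network is \emph{nested split} if, of any two agents, one dominates the other.

\begin{theorem}\label{thm:exist}
Let $U_i=\varphi_i(b_i)-Q_i(|s_i|)$, where $\varphi_i$ is strictly increasing and convex and $Q_i$ is strictly increasing. Suppose that centralities are finite at every feasible profile. The weights may differ across agents. Then some sequence of at most $\binom n2$ best responses leads from the empty network to an equilibrium whose network is nested split.
\end{theorem}

For example, if all capacities are at most $k$, then $\lambda\le\sqrt{2kn}$, so Katz--Bonacich equilibria exist for all $\delta<1/\sqrt{2kn}$.

The proof uses part (a) of the next lemma, which is a form of the Kelmans shifting argument \citep[see][]{Cs,BBD}. We write $H+vT$ for the network $H$ with links added from $v$ to all members of $T$.

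\begin{lemma}\label{lem:dom}
Assume that the centralities below are finite.
\begin{enumerate}
\item[(a)] If $l$ dominates $j$ in $G-i$, and $i$ replaces her neighbor $j$ by the non-neighbor $l$, then $b_i$ does not decrease.
\item[(b)] Let $v$ dominate $p$ in $H$, and let $T$ be a nonempty set of other agents, linked to neither. Then $b_v(H)\ge b_p(H)$ and
\[
b_v(H+vT)-b_v(H)\ge b_p(H+pT)-b_p(H).
\]
\end{enumerate}
\end{lemma}

The proof is in the appendix.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:exist}}]
We maintain two properties, both true of the empty profile. First, the network is nested split and no link is sponsored twice. Second, no agent gains by deleting a subset of her links.

Suppose that $i$ is not best responding. Order the other agents by decreasing degree. Each dominates all later ones, so $S_i$ is an initial segment of this order. A best response avoids $I_i$. By Lemma~\ref{lem:dom}(a), among strategies of a given size that avoid $I_i$, it is optimal to choose the earliest agents outside $I_i$. The current strategy has this form. By the second property, $i$ has a best response of this form that strictly contains $s_i$. Let her play it.

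Her new neighborhood is again an initial segment, so any two other agents remain comparable under domination. Suppose that $i$ and some $v$ were not comparable. Then there would be agents $j,l\notin\{i,v\}$ with $j$ linked to $i$ but not to $v$, and $l$ linked to $v$ but not to $i$. These two would not be comparable. So the first property is preserved.

The second property holds for $i$, since she is best responding. Consider another agent and a set of links that she sponsors. The new links weakly increase her centrality without this set. They also weakly increase the total weight of her walks that use the set. As her benefit is increasing and convex, her loss from deleting the set weakly increases, while her saving is unchanged.

Each move adds a link, so the process reaches an equilibrium within $\binom n2$ moves.
\end{proof}

The argument also shows that a nested split network with finite centralities is stable under any assignment of one sponsor to each link. This gives the lower bounds stated after Corollary~\ref{cor:size}. The complete network on $2k+1$ agents can be sponsored with $k$ links each, and $2k$ agents are needed to meet its links. Next, take $k$ agents who are linked to everyone, and no other links. Let each sponsor at most $\lfloor k/2\rfloor$ links inside this group and $\lfloor k/2\rfloor$ links to outsiders, all distinct. Let the outsiders sponsor the remaining links. There are then at least $k\lfloor k/2\rfloor$ receivers.

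\section{Common Convex Costs}

When agents are identical, the hierarchy is close to a core-periphery network in the sense of \citet{ACHR}.

\begin{theorem}\label{thm:convex}
Let the weights be as in Theorem~\ref{thm:hier}. Suppose that all agents have the same capacity and the same payoff $\varphi(b_i)-Q(|s_i|)$, with $\varphi$ and $Q$ strictly increasing and convex. In every equilibrium in which each agent sponsors at most $k$ links, there is a set $C$ of at most $k$ agents such that each member of $C$ is linked to everyone, and each non-receiver has neighborhood exactly $C$. All links that miss $C$ lie among at most $(1+\sqrt2)k(k+1)$ agents.
\end{theorem}

\begin{proof}
If every agent is a receiver, take $C=\varnothing$ and apply Corollary~\ref{cor:size}. Otherwise let $p$ be a non-receiver and put $C=s_p$. Suppose that $T=C\setminus(S_v\cup\{v\})$ is nonempty for some agent $v$, and pick $c\in T$.

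By Theorem~\ref{thm:hier}, every target $j$ of $v$ has $r_j>r_c$. Since $p\to c$ and $j\neq p$, the same theorem gives $j\in C$. Thus $s_v\subseteq C\setminus T$. Agent $v$ can therefore add links to $T$, and by convexity this costs her at most $Q(|C|)-Q(|C|-|T|)$.

Let $H$ be $G$ without the links from $p$ to $T$. In $H$, agent $v$ dominates $p$. By Lemma~\ref{lem:dom}(b), $b_v(G)\ge b_v(H)\ge b_p(H)$ and
\[
b_v(G+vT)-b_v(G)>b_v(H+vT)-b_v(H)\ge b_p(G)-b_p(H).
\]
The first inequality holds because $G$ contains $H$, and it is strict because of the walk $(v,c,p)$. By convexity of $\varphi$, the benefit of $v$ rises by more than $\varphi(b_p(G))-\varphi(b_p(H))$. Since $p$ keeps her links to $T$, this is at least $Q(|C|)-Q(|C|-|T|)$. So $v$ gains, a contradiction.

Hence each member of $C$ is linked to everyone. Applying this to two non-receivers in turn shows that they have the same neighborhood. A link that misses $C$ thus joins two receivers, and Corollary~\ref{cor:size} completes the proof.
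\end{proof}

Links that miss $C$ do occur. With capacity one and a small cost, let $1\to2\to3\to1$ and let all other agents link to agent $1$. This network is nested split, and the profile is an equilibrium.

\section{Conclusion}

When agents pursue Katz--Bonacich centrality and each pays for few links, all links go to a small core. This holds for all costs and for every discount factor at which centralities are finite. In the usual parameter range, agents also agree on a ranking of partners and use it from the top down.

Two questions remain open. The first is whether $f(k)=O(k^2)$ for all discount factors. The second is whether Theorem~\ref{thm:few} extends to all decreasing weights, including total communicability with a large parameter. Our proof uses geometric weights, under which a walk that returns to an agent leaves her facing the same problem as at the start.

\appendix
\section{Proof of Lemma \ref{lem:dom}}

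We count walks by formal power series in a variable $\xi$. Write $g\succeq0$ if $(1+\xi)g$ has nonnegative coefficients. This property is preserved by sums, and by multiplication by series with nonnegative coefficients.

Since a network with a link has finite centralities, $a_t$ decreases to zero. So $\bar a_t=a_t-a_{t+1}+a_{t+2}-\cdots$ lies in $[0,a_t]$, and $a_t=\bar a_t+\bar a_{t+1}$. If $g=\sum_{t\ge1}g_t\xi^t\succeq0$ and $\sum_ta_t|g_t|<\infty$, then
\[
\sum_{t\ge1}a_tg_t=\sum_{t\ge1}\bar a_t(g_t+g_{t-1})\ge0 ,
\]
where $g_0=0$. It is therefore enough to prove each inequality for generating functions, in the order $\succeq$.

Let $l$ dominate $j$ in a network with adjacency matrix $A$, and let $P=\sum_{t\ge0}\xi^tA^t$. We claim that
\begin{equation}\label{eq:dom}
(e_l-e_j)^\top Pu\succeq0\qquad\text{for every vector }u\ge0\text{ with }u_l=u_j .
\end{equation}
Indeed, let $E$ be the set of neighbors of $l$ that are neither equal nor linked to $j$. From $Pu=u+\xi APu$ we get
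\[
(1+A_{jl}\,\xi)\,(e_l-e_j)^\top Pu=\xi\,E^\top Pu .
\]
The right side has nonnegative coefficients, which proves \eqref{eq:dom}.

\smallskip\noindent\emph{Part (a).}
Let $P$ be the series of $G-i$, and let $z=e_l-e_j$ and $S'=S_i+z$. Let $Y$ and $Y'$ be the generating functions of the walks from $i$ before and after the move. Formula \eqref{eq:return} holds with $\xi$ in place of $\delta$, and gives
\[
Y'-Y=\frac{\xi\,z^\top P\1+\xi^2\,Y\,z^\top P(S_i+S')}{1-\xi^2\,S'^\top PS'} .
\]
Both $\1$ and $S_i+S'$ have equal entries at $j$ and $l$. So $Y'-Y\succeq0$ by \eqref{eq:dom}.

\smallskip\noindent\emph{Part (b).}
Let $P$ be the series of $H$. Applying \eqref{eq:dom} to $u=\1$, $u=T$ and $u=e_v+e_p$ gives
\[
(P\1)_v-(P\1)_p\succeq0,\qquad(PT)_v-(PT)_p\succeq0,\qquad P_{vv}-P_{pp}\succeq0 .
\]
The first relation proves $b_v(H)\ge b_p(H)$.

Now take a walk from $v$ in $H+vT$ that uses a new link, and cut it at every use of a new link. Each piece is a walk in $H$ that starts at $v$ or in $T$, and each piece but the last ends at $v$ or in $T$. The generating function of these walks is therefore a power series with nonnegative coefficients in
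\[
\xi,\quad P_{vv},\quad(PT)_v,\quad(P\1)_v,\quad T^\top PT,\quad T^\top P\1 .
\]
The same series, with $p$ in place of $v$, counts the corresponding walks from $p$ in $H+pT$. Replacing the factors of each monomial one at a time shows that the difference is $\succeq0$.\qed

\begin{remark}\label{rem:inj}
Part (b) is a version, for one imitated agent, of the walk comparison in Lemma~1 of \citet{ACHR}. That lemma asserts a length-nonincreasing injection for several imitated agents at once, and in this generality it fails. Take a clique on $13$ agents and an unlinked agent $i$. Assign to each clique member the link to her successor on a Hamilton cycle. Each member has $1+12+166+2212=2391$ walks of length at most four that use her link. After linking to all of them, $i$ has only $13+13^2+13^3+13^4=13\cdot2380$ walks of lengths one to four. The example does not refute their main theorem, but it is the reason we prove the comparison independently.
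\end{remark}

\end{document}
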